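\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IA}{\mathcal{IA}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The Double Complex of a Projective Morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
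We prove a decomposition theorem for the double complex of differential forms under arbitrary projective morphisms, with no K\"ahler hypothesis. We then establish the Hodge decomposition on every compact complex surface, K\"ahler or not, for coefficients in a polarizable integral variation of Hodge structure without invariants. It follows that the Fr\"olicher spectral sequence degenerates for every compact complex manifold which is projective over a surface, and we determine exactly how the $\del\delbar$-lemma fails on it.
\end{abstract}

\section{Introduction}
Let $f:X\to Y$ be a holomorphic map from a compact complex manifold to a compact complex space. If $X$ is not K\"ahler, its de Rham, Dolbeault, Bott-Chern and Aeppli cohomologies are in general different invariants. All of them are governed by the double complex $\cA_X$ of smooth forms, and one would like to read off $\cA_X$ from data on $Y$. Stelzig \cite{St1} did this for projective bundles and for blow-ups with smooth centre.

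Here we treat all projective morphisms. To every Hodge module $M$ we attach a finite double complex $\cA(M)$, and we show that, up to $E_1$-isomorphism,
\[
\cA_X\simeq\bigoplus_i\cA(M_i),
\]
where the $M_i$ are the perverse direct images of the constant sheaf (Theorem \ref{dec}). Both $Y$ and the fibres may be singular.

Our second result evaluates these summands over a surface. On a non-K\"ahler surface the Hodge decomposition fails. We show that constant coefficients are the only integral ones for which this happens (Theorem \ref{pure}). Thus, if $X$ has any dimension and $f$ is a projective surjection onto a smooth surface $S$, then
\[
\cA_X\simeq(\cA_S\otimes H_f)\oplus D,
\]
where $H_f$ is the monodromy-invariant cohomology of a general fibre and $D$ has zero differentials (Theorem \ref{oversurf}). This extends Kodaira's degeneration theorem for surfaces to all manifolds bimeromorphic to such an $X$. We also obtain an intersection double complex for singular spaces, results on blow-ups with singular centres, and a G\"ottsche formula for the double complexes of the Douady spaces of points of any surface.

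Two points need an argument. Saito's theory \cite{Sa1} splits the direct image as a filtered complex and as a rational complex. Bott-Chern cohomology depends on the relative position of $F$ and $\overline F$, so one needs a single splitting which respects both, although no Hodge structure is available. This step is short, and its mechanism is due to Deligne \cite{De2}; see \cite{dC,dCM2} for its use in the algebraic case. The second point is purity without a K\"ahler metric. There we use the period map to descend to a curve, and a cancellation argument for double complexes.

The closest earlier work is as follows. Formulas for smooth blow-ups and projective bundles are in \cite{RYY,St1}, and derived versions in \cite{LR}. The last paper also shows that the $\del\delbar$-lemma is not a bimeromorphic invariant. A virtual double complex for singular spaces was suggested in \cite{St1} and constructed in \cite{KLLM}. The de Rham and Dolbeault parts of Theorem \ref{dec}, including the Fr\"olicher differentials, are contained in Saito's work. On K\"ahler manifolds, purity with coefficients goes back to Zucker \cite{Zu}, Cattani--Kaplan--Schmid and Kashiwara--Kawai; see \cite{Vi}, where period maps are also used. To my knowledge, the statement on the whole double complex and the non-K\"ahler cases of Theorems \ref{pure} and \ref{oversurf} are new.

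\section{Preliminaries}
Complex spaces are reduced and manifolds are connected. A proper map is \textbf{projective} if it admits a relatively ample line bundle. Double complexes are bounded, defined over $\C$, and have finite-dimensional row and column cohomology. An \textbf{$E_1$-isomorphism} is a map inducing isomorphisms on both, and we write $A\simeq B$ if one exists. As in \cite{St1}, $A[i]^{p,q}=A^{p-i,q-i}$. A Hodge structure is regarded as a double complex with zero differentials.

Let $e_r^{p,q}$ and $\overline e_r^{\,p,q}$, for $r\geq1$, be the ranks of the differentials $d_r^{p,q}$ in the two spectral sequences of a double complex. These induce filtrations $F,\overline F$ on total cohomology, and we put
\[
b_k^{p,q}=\dim\gr_F^p\gr_{\overline F}^qH^k .
\]

\begin{thm}[\cite{KQ,St2}]\label{zig}
Every double complex is a direct sum of squares and finitely many zigzags. The multiplicities of the zigzags of even length are the numbers $e_r^{p,q}$ and $\overline e_r^{\,p,q}$. Those of the zigzags of odd length are the numbers $b_k^{p,q}$, the length being $2|p+q-k|+1$. One has $A\simeq B$ if and only if all these numbers agree. In that case the Bott-Chern and Aeppli cohomologies agree as well.
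\end{thm}

In particular, direct summands can be cancelled. Zigzags of length one are called \textbf{dots}. A double complex is \textbf{pure} if all its zigzags are dots. Equivalently, it satisfies the $\del\delbar$-lemma.

\begin{ex}\label{surf}
Let $S$ be a smooth compact surface. If $b_1(S)$ is even, then $S$ is K\"ahler and $\cA_S$ is pure. If $b_1(S)$ is odd, then $\cA_S$ has exactly two zigzags other than dots:
\[
(1,0)\longrightarrow(1,1)\longleftarrow(0,1),\qquad
(2,1)\longleftarrow(1,1)\longrightarrow(1,2).
\]
They correspond to $b_1^{0,0}=b_3^{2,2}=1$. See \cite[IV.2, IV.3]{BHPV} and \cite{St2}.
\end{ex}

\begin{definition}
A \textbf{real filtered complex} is a complex $K$ of $\C$-vector spaces with an exhaustive decreasing filtration $F$ and an antilinear involution on each $H^k(K)$. We require that $F^pK$ be acyclic for $p\gg0$ and that $H(\gr_FK)$ be finite-dimensional. These data define numbers $e_r^{p,q}$ and $b_k^{p,q}$, and we set $\overline e_r^{\,q,p}=e_r^{p,q}$. The direct sum of zigzags with these multiplicities is denoted by $\cA(K)$.
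\end{definition}

Thus $\cA(K)$ is pure if and only if, for all $p$ and $k$,
\[
H^k(F^pK)\to H^k(K)\text{ is injective and }H^k(K)=F^p\oplus\overline F^{k+1-p}.\tag{$\ast$}
\]

A pure Hodge module $M$ on a complex space $Y$ has an underlying rational perverse sheaf $M_\Q$ and a filtered de Rham complex $\DR(M)$, which represents $M_\Q\otimes\C$. A \textbf{variation} will mean a polarizable variation of $\Q$-Hodge structure with quasi-unipotent local monodromy, defined on a smooth Zariski open subset of an irreducible compact space. It is \textbf{integral} if its local system contains a lattice. We use the following results of Saito; see \cite[\S\S 2.3, 5.1--5.4]{Sa1}, \cite[Thm.~3.21]{Sa2} and the survey \cite{Schn}. Singular spaces are treated in \cite[5.3.12]{Sa1}.

\begin{itemize}
\item[(H1)] Every Hodge module is a direct sum of modules with strict support, each of which is determined by its restriction to a Zariski open subset of its support. Polarizable Hodge modules of a given weight form a semisimple category. Those with strict support $Z$ are the modules $\IC_Z(V)$, for variations $V$ on $Z$. On a manifold $X$ of dimension $n$, the complex $\DR(\IC_X(\Q))$ is $\Omega_X^\bullet[n]$ with the filtration by form degree.

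\item[(H2)] Let $f:X\to Y$ be proper, and projective locally on $Y$. Let $M$ be polarizable of weight $w$. Then the filtered direct image is strict, and its cohomology objects are Hodge modules $M_i=\mathcal H^if_*M$ of weight $w+i$. Thus $Rf_*\DR(M)$ has a finite tower of truncations in the filtered derived category, with cones $\DR(M_i)[-i]$. After forgetting $F$, this is the tower of perverse truncations.

\item[(H3)] If $f$ is projective and $\eta$ is the class of a relatively ample line bundle, then the $M_i$ are polarizable and $\eta^i:M_{-i}\to M_i(i)$ is an isomorphism for $i\geq0$. By Deligne's criterion \cite{De1}, the tower splits in the filtered derived category.
\end{itemize}

\begin{definition}
For a Hodge module $M$ of weight $w$ on a compact space $Y$, put
\[
K(M)=R\Gamma(Y,\DR(M))[-w],\qquad \cA(M)=\cA(K(M)),
\]
with the conjugation given by $M_\Q$. For irreducible $Y$, the \textbf{intersection double complex} is $\IA_Y=\cA(\IC_Y(\Q))$.
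\end{definition}

This construction is additive in $M$ and unchanged by closed embeddings. For a manifold, $\IA_X\simeq\cA_X$ by the Dolbeault lemma. For a Hodge structure $H$ we have $\cA(M\otimes H)\simeq\cA(M)\otimes H$, since on both sides the multiplicities are convolved with the Hodge numbers of $H$. In particular, $\cA(M(-i))\simeq\cA(M)[i]$.

\section{Projective morphisms}
We begin with the linear algebra. No relation between $F$ and $\overline F$ is assumed.

\begin{lem}\label{split}
Let $H$ be a finite-dimensional graded complex vector space with a conjugation, a finite decreasing filtration $F$ and a finite increasing real filtration $P$. Let $\eta$ be a real endomorphism of degree $2$ with $\eta F^p\subseteq F^{p+1}$ and $\eta P_i\subseteq P_{i+2}$. Suppose that, for all $i\geq0$, the map
\[
\eta^i:\gr^P_{-i}H\longrightarrow\gr^P_iH
\]
is bijective and sends $F^p$ onto $F^{p+i}$. Then there is a real graded isomorphism $H\cong\bigoplus_i\gr_i^PH$ which identifies the filtrations $F$.
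\end{lem}

\begin{proof}
We use induction on the largest $r$ with $\gr^P_rH\neq0$, the case $r=0$ being trivial. For $r>0$ we have $P_r=H$ and $P_{-r-1}=0$. Let $q:H\to\gr_r^PH$ be the projection and let $\lambda$ be the isomorphism $q\eta^r|_{P_{-r}}$. Set
\[
e_+=\eta^r\lambda^{-1}q,\qquad e_-=\lambda^{-1}q\eta^r(1-e_+),\qquad e=1-e_+-e_-.
\]
These maps are real, have degree zero and preserve $F$. Since $qe_+=q$, the map $e_+$ is an idempotent with kernel $P_{r-1}$. The map $e_-$ is an idempotent with image $P_{-r}$, and $e_+e_-=e_-e_+=0$. Hence
\[
H=e_-H\oplus eH\oplus e_+H
\]
as real filtered spaces, and the outer summands are $\gr^P_{-r}H$ and $\gr^P_rH$ with their filtrations.

For $x\in P_{r-1}$ we have $x-ex\in P_{-r}$. So $e$ preserves $P$, and it induces the identity on $\gr_i^P$ for $|i|<r$ and zero for $|i|=r$. Therefore $eH$ has the filtered graded pieces $\gr_i^PH$, $|i|<r$. It satisfies the hypotheses with the operator $e\eta$, and the induction applies.
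\end{proof}

\begin{thm}\label{dec}
Let $f:X\to Y$ be a projective morphism from a compact complex manifold to a compact complex space. For every polarizable Hodge module $M$ on $X$,
\[
\cA(M)\simeq\bigoplus_i\cA(\mathcal H^if_*M).
\]
For $M=\IC_X(\Q)$, the left-hand side is $E_1$-isomorphic to $\cA_X$.
\end{thm}

\begin{proof}
By (H3) there is an isomorphism
\[
\varphi:\bigoplus_iK(M_i)\longrightarrow K(M)
\]
in the filtered derived category which splits the tower. So the two sides have the same spectral sequence, and hence the same even zigzags.

For the odd zigzags, let $H$ be the cohomology of $K(M)$. Let $P_i\subseteq H$ be the image of the cohomology of the $i$-th perverse truncation. The filtration $P$ and the canonical isomorphisms $\gr_i^PH\cong H(K(M_i))$ are defined over $\Q$. Since $\varphi$ splits $P$ compatibly with $F$, these isomorphisms also identify the filtrations $F$.

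We check that cup product with $\eta$ satisfies the hypotheses of Lemma \ref{split}. It comes from a morphism $Rf_*M_\Q\to Rf_*M_\Q[2]$, so it is real and maps $P_i$ to $P_{i+2}$. The condition on $\gr^P$ is (H3). Finally, let $\mathcal M$ be the left $\mathcal D$-module underlying $M$. Since smooth functions are flat over $\Oh_X$, the complex $F^p\DR(M)$ has, up to shift, the fine resolution
\[
\bigoplus_{a,b}\mathcal E_X^{a,b}\otimes_{\Oh_X}F^{p-a}\mathcal M,
\]
where $\mathcal E_X^{a,b}$ is the sheaf of smooth $(a,b)$-forms. On it, $\eta$ acts by multiplication with a closed $(1,1)$-form. Hence $\eta F^p\subseteq F^{p+1}$.

The lemma gives a real filtered isomorphism $H\cong\bigoplus_iH(K(M_i))$. Being real, it also respects $\overline F$. So the numbers $b_k^{p,q}$ agree, and Theorem \ref{zig} concludes the proof.
\end{proof}

Suppose that $f$ is surjective, and a submersion over a smooth Zariski open set $U\subseteq Y$. Put
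\[
H_f=\bigoplus_jH^0(U,R^jf_*\Q).
\]
By the theorem of the fixed part \cite[Thm.~7.22]{Schm}, which only requires a compact analytic compactification, the invariants of an integral variation form a constant subvariation. Its orthogonal complement has no invariants. In particular, $H_f$ is a graded Hodge structure.

\begin{cor}\label{supp}
If $f:X\to Y$ is projective and surjective, then
\[
\cA_X\simeq(\IA_Y\otimes H_f)\oplus\bigoplus_\alpha\cA(\IC_{Z_\alpha}(V_\alpha)).
\]
Here the $V_\alpha$ are integral, and for each $\alpha$ either $Z_\alpha\neq Y$ or $V_\alpha$ has no nonzero invariants.
\end{cor}

\begin{proof}
Decompose the $M_i$ by (H1). The variations with support $Y$ are the $R^jf_*\Q$, from which we split off the invariants. Each $V_\alpha$ is a direct summand of the restriction of some $R^jf_*\Q$ to an open subset of $Z_\alpha$, so it has a lattice.
\end{proof}

\begin{rem}\label{alter}
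We record three special cases of Theorem \ref{dec}.
\begin{enumerate}
\item For a projective bundle or a smooth blow-up, all the variations are constant of rank one, hence Tate twists of $\Q$. This gives back the formulas of \cite{St1}.
\item Let $\pi:Z'\to Z$ be projective, surjective and generically finite, with $Z'$ smooth. Generically, $V$ is a summand of $\pi_*\pi^*V$. By (H1), $\IC_Z(V)$ is a summand of $\mathcal H^0\pi_*\IC_{Z'}(\pi^*V)$. So $\cA(\IC_Z(V))$ is a summand of $\cA(\IC_{Z'}(\pi^*V))$.
\item Mapping to a point shows that $\cA(M)$ is pure on a projective manifold. By 2., $\cA(\IC_Z(V))$ is pure whenever $\dim Z\leq1$.
\end{enumerate}
\end{rem}

\section{Surfaces}
We now evaluate the summands with two-dimensional support. The first lemma says that variations on a non-projective surface come from curves.

\begin{lem}\label{period}
Let $S$ be a smooth compact surface which is not projective, and let $U$ be the complement of a simple normal crossing divisor. Let $V$ be an integral variation on $U$ whose monodromy on the lattice is trivial modulo $3$. If $V$ is not constant, there are an elliptic fibration $g:S\to C$ and a variation $W$ on a Zariski open set $C^\circ\subseteq C$ such that $g$ is smooth over $C^\circ$, $g^{-1}(C^\circ)\subseteq U$, and $V=g^*W$ there.
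\end{lem}

\begin{proof}
Let $\Gamma$ be the level $3$ congruence subgroup of the automorphism group of the polarized lattice. It is torsion-free, and its quasi-unipotent elements are unipotent. Let $\Phi:U\to\Gamma\backslash\mathcal D$ be the period map. Stabilizers of points of $\mathcal D$ in $\Gamma$ are finite, hence trivial. So $V$ is constant on every connected submanifold contracted by $\Phi$.

By \cite[\S9]{Gr}, the map $\Phi$ extends across the boundary components with trivial monodromy, and the extended map is proper. Its generic rank is not $0$, since $V$ is not constant.

Suppose the rank is $2$. The Hodge metric on $\bigotimes_p\det F^p$ has semipositive curvature, which is positive where $\Phi$ is an immersion \cite[\S7]{Gr}. This line bundle extends to $S$, and in a local frame of the extension the metric and its inverse grow at most like powers of logarithms \cite{CKS,Schm}. Its local weights therefore extend as plurisubharmonic functions. A line bundle on a compact complex $n$-fold is big if it has a curvature current $\Theta\geq0$ with $\int\Theta_{ac}^n>0$ \cite[Thm.~1.3]{Po}. So $S$ is Moishezon, hence projective, a contradiction.

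Thus the rank is $1$. By properness, a compact curve contracted by $\Phi$ passes through the general point of $S$. A surface of algebraic dimension zero has only finitely many curves, so $S$ has algebraic dimension one. Its algebraic reduction is an elliptic fibration $g$, and every irreducible curve lies in a fibre \cite[IV.8, VI.5]{BHPV}. Remove from $C$ the critical values of $g$ and the finite set $g(S\setminus U)$. The map $\Phi$ contracts the general remaining fibre, and by continuity all of them. So $V$ is constant on these fibres and descends to $W=g_*V$.
\end{proof}

The fibration $g$ is not projective, and Theorem \ref{dec} can fail for it, as the Hopf surface over $\Pro^1$ shows. In the next lemma, the absence of invariants takes the place of an ample class.

\begin{lem}\label{elliptic}
Let $g:S\to C$ be an elliptic fibration of a smooth compact surface, smooth over $C^\circ$. Let $W$ be a variation on $C^\circ$ with $H^0(C^\circ,W)=0$. Then $\cA(\IC_S(g^*W))$ is pure.
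\end{lem}

\begin{proof}
The map $g$ is projective locally on $C$: near a fibre, a union of small discs meeting every component is a relatively ample divisor. So (H2) applies to $M=\IC_S(g^*W)$. Over $C^\circ$, the module $M_i$ is given by the polarizable variation $W_i=W\otimes R^{i+1}g_*\Q$. By (H1),
\[
M_i=\IC_C(W_i)\oplus(\text{Hodge structures supported at points}).
\]
Hence each $K(M_i)$ satisfies $(\ast)$, by Remark \ref{alter}.

The perverse Leray spectral sequence has terms $H^a(C,M_{i,\Q})$ with $|a|\leq1$. Its only possible differentials are
\[
d_2:H^{-1}(C,M_{i,\Q})\longrightarrow H^1(C,M_{i-1,\Q}).
\]
The source is $H^0(C^\circ,W_i)$, and the target is dual to $H^0(C^\circ,W_{i-1}^\vee)$. For $j\neq0$, the local system $W_j$ is either zero or $W\cong W^\vee$, and so has no invariants. One of $i$ and $i-1$ is nonzero, so $d_2=0$.

By (H2), $K(M)$ is built from filtered triangles
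\[
T_{i-1}\longrightarrow T_i\longrightarrow K(M_i)\longrightarrow T_{i-1}[1]
\]
whose cohomology sequences are defined over $\Q$. We have just seen that their connecting maps vanish. Assume that $T_{i-1}$ satisfies $(\ast)$. Then $H(F^pT_{i-1})$ injects into $H(T_{i-1})$, so the connecting maps vanish for $F^p$ too. We obtain compatible short exact sequences
\[
0\to H^k(F^pT_{i-1})\to H^k(F^pT_i)\to H^k(F^pK(M_i))\to0 .
\]
The five lemma shows first that $H^k(F^pT_i)\to H^k(T_i)$ is injective, and then that $F^p\oplus\overline F^{k+1-p}\to H^k(T_i)$ is bijective. By induction, $K(M)$ satisfies $(\ast)$.
\end{proof}

\begin{thm}\label{pure}
Let $S$ be an irreducible compact complex space of dimension two, and let $V$ be an integral variation on $S$ without nonzero invariants. Then $\cA(\IC_S(V))$ is pure. That is, the Hodge--de Rham spectral sequence degenerates at $E_1$, and $IH^k(S,V)$ is a Hodge structure of weight $k$ plus the weight of $V$.
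\end{thm}

\begin{proof}
By Remark \ref{alter} we may assume that $S$ is smooth. Take a connected finite \'etale cover of the domain of $V$ on which the monodromy is trivial modulo $3$. Extend it to a finite cover of $S$ by the Grauert--Remmert theorem, and resolve singularities so that the boundary has simple normal crossings. This gives a projective, generically finite surjection $\pi:S'\to S$. Invariants may appear on the cover, so we write
\[
\pi^*V=H\oplus V',
\]
with $H$ constant and $V'$ without invariants.

The complex $\cA(\IC_{S'}(V'))$ is pure. If $S'$ is projective, this is Remark \ref{alter}. Otherwise it follows from Lemmas \ref{period} and \ref{elliptic}. By Theorem \ref{dec}, $\cA(N')$ is then pure for $N'=\mathcal H^0\pi_*\IC_{S'}(V')$.

For the constant part, write
\[
\mathcal H^0\pi_*\IC_{S'}(H)=\IC_S(H)\oplus N.
\]
By Theorem \ref{dec}, $(\cA_S\otimes H)\oplus\cA(N)$ is, up to $E_1$-isomorphism, a direct summand of $\cA_{S'}\otimes H$. Now $b_1(S)$ and $b_1(S')$ have the same parity. Indeed, if $S$ is K\"ahler then so is $S'$, because $\pi$ is projective. If $S'$ is K\"ahler, then $\cA_S$ is pure by Remark \ref{alter}. By Example \ref{surf}, $\cA_S\otimes H$ and $\cA_{S'}\otimes H$ therefore have the same zigzags of length greater than one. None is left for $\cA(N)$, so it is pure.

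Finally, $\IC_S(V)$ is a summand of $\IC_S(H)\oplus N\oplus N'$. None of its simple summands occurs in $\IC_S(H)$, because $V$ has no invariants. By semisimplicity it is isomorphic to a summand of $N\oplus N'$.
\end{proof}

\begin{thm}\label{oversurf}
Let $f:X\to S$ be a projective surjection from a compact complex manifold onto a smooth surface. Then
\[
\cA_X\simeq(\cA_S\otimes H_f)\oplus D,
\]
where $D$ is a sum of dots. In particular, the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$. If $b_1(S)$ is odd, then
\[
h_{BC}^{p,q}(X)=h_{\delbar}^{p,q}(X)+h^{p-1,q-1}(H_f)+h^{p-1,q-2}(H_f)-h^{p,q-1}(H_f).
\]
\end{thm}

\begin{proof}
In Corollary \ref{supp}, the summands with $Z_\alpha\neq S$ are pure by Remark \ref{alter}, and those with $Z_\alpha=S$ by Theorem \ref{pure}. This proves the first formula, whose right-hand side has no even zigzags. The two zigzags of Example \ref{surf} have Dolbeault cohomology in bidegrees $(0,1)$ and $(2,1)$, and Bott-Chern cohomology in bidegrees $(1,1)$, $(2,1)$ and $(1,2)$. Dots contribute equally to both cohomologies, which gives the second formula.
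\end{proof}

\begin{cor}
Let $X$ be a compact complex manifold bimeromorphic to one as in Theorem \ref{oversurf}. Then its Fr\"olicher spectral sequence degenerates at $E_1$, and all its zigzags have length $1$ or $3$. Moreover, the following are equivalent: $b_1(X)$ is even; $X$ satisfies the $\del\delbar$-lemma; $X$ is bimeromorphic to a K\"ahler manifold.
\end{cor}

\begin{proof}
Resolving indeterminacies by blow-ups, we find a modification $X'\to X$ with $X'$ smooth and projective over $S$. Up to $E_1$-isomorphism, $\cA_X$ is a summand of $\cA_{X'}$ \cite{St1}, which gives the first claim. Since $H_f$ is one-dimensional in degree zero and dots of odd degree occur in conjugate pairs, $b_1(X)=b_1(X')\equiv b_1(S)$ modulo $2$. If this number is even, then $S$ and hence $X'$ are K\"ahler. The other two implications are classical.
\end{proof}

\section{Modifications}
By Corollary \ref{supp}, $\IA_Y$ is a summand of the double complex of every projective resolution of $Y$. If $Y$ is smooth and the centre has dimension at most two, the other summands are under control as well, whatever the dimension of $Y$ and the singularities of the centre.

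\begin{cor}
Let $\pi:\widetilde X\to X$ be a projective modification of compact complex manifolds which is an isomorphism outside an analytic set $Z\subset X$ with $\dim Z\leq2$. Then the Fr\"olicher differentials of $X$ and $\widetilde X$ have the same ranks. If every two-dimensional component of $Z$ has a K\"ahler resolution, then $X$ satisfies the $\del\delbar$-lemma if and only if $\widetilde X$ does.
\end{cor}

\begin{proof}
In Corollary \ref{supp} we have $H_\pi=\Q$ and $Z_\alpha\subseteq Z$. Split off the invariants of each $V_\alpha$. By Theorem \ref{pure} and Remark \ref{alter}, every additional summand is pure or is a summand of some $\cA_S\otimes H$, where $S$ resolves a two-dimensional component of $Z$. Now use Example \ref{surf}.
\end{proof}

\begin{cor}\label{semismall}
Let $\pi:X\to Y$ be a projective resolution of a compact space of dimension $n$. Suppose that the rational complex $R\pi_*\Q[n]$ is the sum of the intersection complexes, with constant rank one coefficients, of subspaces $Z_\alpha$ of codimension $2d_\alpha$. Then
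\[
\cA_X\simeq\bigoplus_\alpha\IA_{Z_\alpha}[d_\alpha].
\]
In particular, $\cA_X\simeq\IA_Y$ if $\pi$ is small.
\end{cor}

\begin{proof}
Only $M_0$ is nonzero, and it has weight $n$. Its variation on $Z_\alpha$ has rank one and weight $2d_\alpha$, so it is $\Q(-d_\alpha)$. Here the $Z_\alpha$ are understood to be distinct.
\end{proof}

We finish with a computation in which the base is singular and of arbitrarily large dimension.

\begin{ex}
Let $S$ be any smooth compact surface and $S^{[n]}$ its Douady space of $n$ points. The map $S^{[n]}\to S^n/\mathfrak S_n$ is projective, since $\det\Oh^{[n]}$ is relatively ample. By \cite{dCM1} it satisfies the hypothesis of Corollary \ref{semismall}, with one stratum closure $Z_\nu$ for each partition $\nu=(1^{a_1}2^{a_2}\cdots)$ of $n$. If $\nu$ has $l$ parts, then $d_\nu=n-l$.

The finite map $q:S^l\to Z_\nu$ is generically Galois with group $G=\prod_m\mathfrak S_{a_m}$. So $\IC_{Z_\nu}(\Q)$ is the $G$-invariant part of $q_*\IC_{S^l}(\Q)$, and the K\"unneth formula gives
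\[
\IA_{Z_\nu}\simeq(\cA_{S^l})^G\simeq\bigotimes_m\Sym^{a_m}\cA_S ,
\]
with symmetric powers taken in the graded sense. Therefore
\[
\bigoplus_{n\geq0}\cA_{S^{[n]}}\,t^n\simeq\Sym\Big(\bigoplus_{m\geq1}\cA_S[m-1]\,t^m\Big).
\]
For projective $S$ this is the formula of G\"ottsche and Soergel \cite{GS}. In general, it shows that the Fr\"olicher spectral sequence of $S^{[n]}$ degenerates at $E_1$, and that $b_k^{p,q}(S^{[n]})$ is the coefficient of $x^py^qz^kt^n$ in
\[
\prod_{m\geq1}\prod_{a,b,j}\big(1-(-1)^jx^{a+m-1}y^{b+m-1}z^{j+2m-2}t^m\big)^{-(-1)^jb_j^{a,b}(S)}.
\]
For a Hopf surface, the nonzero numbers are $b_0^{0,0}=b_1^{0,0}=b_3^{2,2}=b_4^{2,2}=1$. With total degree increasing upwards and $p$ increasing to the left, the fourfold $S^{[2]}$ has the following invariants:
{\scriptsize
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccc}
\begin{array}{ccccccccc}
&&&&1&&&&\\
&&&1&&0&&&\\
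&&0&&1&&0&&\\
&0&&1&&1&&0&\\
0&&0&&2&&0&&0\\
&0&&1&&1&&0&\\
&&0&&1&&0&&\\
&&&0&&1&&&\\
&&&&1&&&&
\end{array}
&\qquad&
\begin{array}{ccccccccc}
&&&&1&&&&\\
&&&1&&1&&&\\
&&0&&2&&0&&\\
&0&&1&&1&&0&\\
0&&0&&3&&0&&0\\
&0&&1&&1&&0&\\
&&0&&2&&0&&\\
&&&0&&0&&&\\
&&&&1&&&&
\end{array}
&\qquad&
\begin{array}{c}1\\1\\1\\2\\2\\2\\1\\1\\1\end{array}\\
h_{\delbar}^{p,q}&&h_{BC}^{p,q}&&b_k
\end{array}
\]
}
\end{ex}

\begin{rem}
The $E_1$-isomorphisms in this article come from Theorem \ref{zig}. They are not canonical, and we make no claim about products. For supports of dimension at least three, Theorem \ref{dec} identifies the summands but does not evaluate them. Integrality enters Theorem \ref{pure} through the period map, and we leave open whether it can be dropped.
\end{rem}

\end{document}
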